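\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title[A corrected energy for helical flows]{A corrected energy for planar helical flows and short proofs of global existence for the Kuramoto--Sivashinsky and Keller--Segel equations}
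\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Shi and Wang proved that a strong planar helical flow yields global solutions of the Kuramoto--Sivashinsky and Keller--Segel equations on the three dimensional torus. We deduce both theorems from one differential inequality for the energy plus a small explicit quadratic correction. No resolvent estimate or enhanced decay estimate is used. The proof asks less of the flow. Combined with a classical background profile, it also removes the restriction on the size of the torus in the Kuramoto--Sivashinsky theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^3$ be the torus with periods $L_1,L_2,L_3$, and write its points as $z=(x_1,x_2,y)$. A smooth $L_3$-periodic profile $u$ defines the planar helical flow
\begin{equation}\label{e:v}
v(y)=u(y)\big(\sin(2\pi y/L_3),\,\cos(2\pi y/L_3),\,0\big).
\end{equation}
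Feng, Shi and Wang \cite{FSW} introduced these flows and proved two global existence theorems for equations transported by $Av$, where the amplitude $A$ is large. The purpose of this paper is to give a short common proof of the two theorems. They are stated in \cite{FSW} with the parameter $\nu=A^{-1}$ and the time variable $At$, so our condition $A\ge A_0$ corresponds to smallness of $\nu$ there.

The first equation is the advective Kuramoto--Sivashinsky equation
\begin{equation}\label{e:KS}
\pa_t\phi+Av\cdot\nabla\phi+\Delta^2\phi+\Delta\phi+\tfrac12|\nabla\phi|^2=0,\qquad \phi(0)=\phi_0 .
\end{equation}
In one dimension and without a flow, uniform bounds for $\pa_y\phi$ go back to \cite{NST,CEES,Goodman}. In two dimensions, Feng and Mazzucato \cite{FM} obtained global solutions for flows with small dissipation time. Coti Zelati, Dolce, Feng and Mazzucato \cite{CDFM} treated shear flows when the transverse period is less than $2\pi$; see also the survey \cite{MFN}. Their scheme is the one followed in \cite{FSW}. A resolvent estimate and Wei's Gearhart--Pr\"uss theorem \cite{Wei} give a decay rate for the linear problem. Duhamel's formula and a bootstrap then transfer this rate to the nonlinear problem.

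Global existence requires only a bound on the solution, and we obtain such a bound without proving decay. Our hypothesis on $u$, Assumption~\ref{a:null} below, says that certain level sets have measure zero. It follows at once from the hypothesis of \cite{FSW}, as we check in Example~\ref{ex}.

\begin{theorem}\label{t:KS}
Let $L_1,L_2,L_3>0$, let $u$ satisfy Assumption~\ref{a:null}, and let $\phi_0\in H^1(\T^3)$. There is $A_0$, depending only on the periods, $u$ and $\norm{\phi_0}_{H^1}$, such that for every $A\ge A_0$ equation \eqref{e:KS} has a unique solution
\[
\phi\in C([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^3).
\]
This solution is smooth for $t>0$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[(1)] Theorem~\ref{t:KS} contains \cite[Theorem 1.1]{FSW}, which assumes $L_3<2\pi$ and gives a weak solution in $L^\infty_{\rm loc}L^2\cap L^2_{\rm loc}H^2$. The case $L_3\ge2\pi$ appears to be new. It costs one more lemma, Lemma~\ref{l:large}, which is not needed to recover the results of \cite{FSW}.
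\item[(2)] The linear decay rates of \cite[Section 2]{FSW} are neither used nor reproved here. Our threshold $A_0$ comes from dominated convergence, and we do not estimate its size.
\end{itemize}
\end{remark}

The second equation is the advective Keller--Segel system
\begin{equation}\label{e:PKS}
\pa_t\rho+Av\cdot\nabla\rho-\Delta\rho+\nabla\cdot(\rho\nabla c)=0,\qquad -\Delta c=\rho-\bar\rho,\qquad \rho(0)=\rho_0,
\end{equation}
where a bar denotes the average over $\T^3$. For $A=0$ its solutions can blow up. Blow-up is prevented by strong relaxation enhancing flows \cite{CKRZ,KX} and, more generally, by flows with small dissipation time \cite{IXZ}. In three dimensions a strong parallel shear prevents it below a critical mass \cite{BH}, while a strong helical flow does so for every mass \cite{FSW}. The proof in \cite{FSW} combines the linear decay rate with five bootstrap hypotheses and Moser iteration. For a related flow on $\T^2\times\R$, Shi and Wang \cite{SW} use the same tools with two hypotheses. We prove the following form of \cite[Theorem 1.2]{FSW}.

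\begin{theorem}\label{t:PKS}
Let $L_1,L_2,L_3>0$, let $u$ satisfy Assumption~\ref{a:null}, and let $\rho_0\in L^2(\T^3)$. There is $A_0$, depending only on the periods, $u$ and $\norm{\rho_0}_{L^2}$, such that for every $A\ge A_0$ system \eqref{e:PKS} has a unique solution $\rho\in C([0,\infty);L^2)$. It is smooth, hence classical, for $t>0$, and it is bounded in $L^2$ uniformly in time. If $\rho_0\in H^1\cap L^\infty$, then also $\rho\in C([0,\infty);H^1)\cap L^\infty_{\rm loc}([0,\infty);L^\infty)$.
\end{theorem}

The idea is as follows. For both equations, the only harmful term in the energy inequality is a large multiple of $\norm{f}_{L^2}^2$, where $f$ is the solution minus its horizontal average. We write down a smoothing operator $B$ such that transport by $Av$ makes $A^{-1}(Bf,f)$ decrease at rate $\norm f_{L^2}^2$, up to a small part of the dissipation. Adding a multiple of this quantity to the energy cancels the harmful term. The other new terms carry the factor $A^{-1}$, and since $B$ is smoothing, an $L^1$ bound on the nonlinearity controls them.

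Several ingredients are borrowed. The splitting of the solution, the unknown $\psi$ in Section~\ref{s:KS}, and the use of the mass in Section~\ref{s:PKS} come from \cite{BH,CDFM,FSW}. Using continuous spectrum in place of a rate is the idea of Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ}. Proposition~\ref{p:B} is a time-independent substitute for the RAGE theorem used there, and its proof rests on the classical link between continuous spectrum and the two-point motion \cite{KvN}. Correcting an $L^2$ energy by a bounded quadratic form is a device of hypocoercivity \cite{DMS}. Corollary~\ref{c:bound} resembles in form the criterion of Iyer, Xu and Zlato\v s \cite{IXZ}. That criterion does not apply to \eqref{e:v}, since this flow has no effect on functions of $y$.

All functions are real. We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\T^3)$, also for functions of $y$ alone, and we set $\norm{h}_{H^s}=\norm{(1-\Delta)^{s/2}h}$. Unmarked integrals are over $\T^3$. Unless we say otherwise, constants $C$ depend only on the periods, on $u$, and on their subscripts.

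Section~\ref{s:B} constructs the correction and derives a criterion for boundedness. Sections~\ref{s:KS} and~\ref{s:PKS} check the criterion for \eqref{e:KS} and \eqref{e:PKS}, respectively.

\section{The corrected energy of a planar helical flow}\label{s:B}

Let $\av h(y)$ be the average of $h$ over $(x_1,x_2)$, and let $h_{\neq}=h-\av h$. This splitting is orthogonal in every $H^s$. It commutes with derivatives and with $v\cdot\nabla$, and $v\cdot\nabla\av h=0$.

\begin{assumption}\label{a:null}
For all $\alpha,\lambda\in\R$, the set $\{y:\ u(y)\sin(2\pi y/L_3+\alpha)=\lambda\}$ has Lebesgue measure zero.
\end{assumption}

The assumption is used only to prove the next inequality.

\begin{proposition}\label{p:B}
Let $u$ satisfy Assumption~\ref{a:null}, and let $\eps>0$. There is a symmetric kernel $b\in C^\infty(\T^3\times\T^3)$ such that the operator $Bf(z)=\int b(z,z')f(z')\,dz'$ satisfies
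\begin{equation}\label{e:B}
\norm f^2\le\eps\norm{\nabla f}^2+2(Bf,v\cdot\nabla f)\qquad\text{for all $f\in H^1$ with $\av f=0$.}
\end{equation}
\end{proposition}

Both theorems will follow from this consequence of it.

\begin{corollary}\label{c:bound}
Let $u$ satisfy Assumption~\ref{a:null}, and let $K\ge1$. There is $A_0$, depending only on the periods, $u$ and $K$, such that the following holds for $A\ge A_0$ and $0<T\le\infty$. Let $w\in C([0,T);L^2)$ be smooth for $t>0$, and put $f=w_{\neq}$. Suppose that $\norm{w(0)}\le K$ and that, on $(0,T)$,
\begin{align}
\ddt\norm w^2+\frac1K\norm w_{H^1}^2&\le K+K(1+\norm w^8)\norm f^2,\label{e:H1}\\
\norm{\pa_tf+Av\cdot\nabla f}_{H^{-3}}&\le K(1+\norm w_{H^1}^2).\label{e:H2}
\end{align}
Then $\norm{w(t)}<4K$ for all $t\in[0,T)$.
\end{corollary}

\begin{proof}[Proof of Proposition~\ref{p:B}]
Let $S$ be the finite set of frequencies $\xi\in\prod_{j=1}^3(2\pi/L_j)\Z$ with $(\xi_1,\xi_2)\ne0$ and $\eps|\xi|^2\le2$. The Fourier projection $P$ onto $S$ has the kernel
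\[
p(z,z')=\frac1{|\T^3|}\sum_{\xi\in S}\cos\big(\xi\cdot(z-z')\big).
\]
If $\av f=0$, Plancherel's theorem gives $\norm f^2\le(Pf,f)+\frac\eps2\norm{\nabla f}^2$.

On $\T^3\times\T^3$ consider the divergence free vector field $V=v(y)\cdot\nabla_z+v(y')\cdot\nabla_{z'}$, and put
\[
\omega_\xi=V\big(\xi\cdot(z-z')\big)=\xi\cdot v(y)-\xi\cdot v(y').
\]
Then $V\omega_\xi=0$, because $V$ differentiates only in horizontal directions. For $\xi\in S$, the function $\xi\cdot v(y)$ is a nonzero multiple of $u(y)\sin(2\pi y/L_3+\alpha)$ for some $\alpha$. Hence $\omega_\xi\neq0$ almost everywhere, by Assumption~\ref{a:null} and Fubini's theorem. For $\delta>0$ define the smooth symmetric kernel
\[
b(z,z')=-\frac2{|\T^3|}\sum_{\xi\in S}\frac{\omega_\xi}{\omega_\xi^2+\delta}\,\sin\big(\xi\cdot(z-z')\big).
\]
By dominated convergence,
\[
2p+Vb=\frac2{|\T^3|}\sum_{\xi\in S}\frac{\delta}{\omega_\xi^2+\delta}\,\cos\big(\xi\cdot(z-z')\big)\longrightarrow0\quad\text{in }L^2(\T^3\times\T^3)\text{ as }\delta\to0 .
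\]
Fix $\delta$ so that this function has $L^2$ norm at most $1$. The symmetry of $b$, an integration by parts and the Cauchy--Schwarz inequality give
\[
2(Bf,v\cdot\nabla f)=-\iint (Vb)(z,z')\,f(z)f(z')\,dz\,dz'\ge2(Pf,f)-\norm f^2\ge\norm f^2-\eps\norm{\nabla f}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:bound}]
Put $\Lambda=K(1+(4K)^8)$, and take $B$ from Proposition~\ref{p:B} with $\eps=1/(4K\Lambda)$. Since $b$ is smooth, there is $\beta\ge1$ with $\norm{Bh}_{H^3}\le\beta\norm h$ for all $h$. Let $A\ge A_0:=32K^3\Lambda\beta$, and define the corrected energy
\[
E=\norm w^2+\frac\Lambda A(Bf,f),\qquad\text{so that}\qquad \tfrac12\norm w^2\le E\le\tfrac32\norm w^2 .
\]
Suppose that $\norm w$ reaches $4K$, and let $t_1$ be the first time it does. On $(0,t_1]$, inequalities \eqref{e:B} and \eqref{e:H2} give
\begin{align*}
\frac\Lambda A\ddt(Bf,f)&=-2\Lambda(Bf,v\cdot\nabla f)+\frac{2\Lambda}A(Bf,\pa_tf+Av\cdot\nabla f)\\
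&\le-\Lambda\norm f^2+\frac1{4K}\norm{\nabla f}^2+\frac1{4K}(1+\norm w_{H^1}^2).
\end{align*}
On the same interval the right side of \eqref{e:H1} is at most $K+\Lambda\norm f^2$. Adding the two inequalities, we find
\[
\frac{dE}{dt}\le2K-\frac1{2K}\norm w_{H^1}^2\le 2K-\frac E{3K}.
\]
Since $E(0)\le6K^2$, it follows that $E(t_1)\le6K^2$. Thus $16K^2=\norm{w(t_1)}^2\le12K^2$, a contradiction.
\end{proof}

\begin{example}\label{ex}
The following profiles satisfy Assumption~\ref{a:null}.
\begin{itemize}
\item Every profile allowed in \cite{FSW}. Assumption 2.1 of that paper provides $m,N$ and $c_1>0$ such that, for all $\alpha,\lambda$ and all small $\delta$,
\[
|u(y)\sin(2\pi y/L_3+\alpha)-\lambda|\ge c_1(\delta/L_3)^m
\]
outside at most $N$ intervals of length $2\delta$. So each level set has measure at most $2N\delta$ per period, for every small $\delta$.
\item Every smooth periodic $u\not\equiv0$ that is real analytic on $(0,L_3)$, such as $\exp(-1/\sin^2(\pi y/L_3))$. Indeed, $u(y)\sin(2\pi y/L_3+\alpha)$ vanishes somewhere but not everywhere. It is therefore nonconstant, and its level sets are countable.
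\end{itemize}
\end{example}

\section{Global solutions of the 3D Kuramoto--Sivashinsky equation}\label{s:KS}

We first list the textbook facts used in this section and the next. These are the embedding $L^1(\T^3)\subset H^{-2}$, the interpolation and Agmon inequalities
\begin{equation}\label{e:agmon}
\norm{\nabla h}^2\le\norm h\norm{\Delta h},\qquad \norm{h-\bar h}_{L^\infty}\le C\norm{\nabla h}^{1/2}\norm{\Delta h}^{1/2},
\end{equation}
and the continuity of the product
\begin{equation}\label{e:product}
H^{s_1}\times H^{s_2}\to H^r\qquad\text{for } s_1,s_2\ge0,\quad r\le\min(s_1,s_2),\quad r<s_1+s_2-\tfrac32 .
\end{equation}
We also use the local theory of semilinear parabolic equations (see \cite[Chapter 3]{Henry}), in the following form.

\smallskip
\noindent\textbf{Local existence.} \emph{Let $\gamma\in\{1,2\}$ and $0\le\sigma<2\gamma$. Let $\mathcal N$ be the sum of a linear and a quadratic map, both bounded from $H^s$ to $H^{s-\sigma}$ for every $s\ge s_0$. For data in $H^{s_0}$, the equation $\pa_th+(-\Delta)^\gamma h=\mathcal N(h)$ has a unique maximal solution $h\in C([0,T_*);H^{s_0})$. It is smooth for $t>0$, and it is unbounded in $H^{s_0}$ if $T_*<\infty$.}
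\smallskip

Indeed, $e^{-t(-\Delta)^\gamma}$ maps $H^{s-\sigma}$ to $H^{s+\theta}$ with norm $O(t^{-(\sigma+\theta)/(2\gamma)})$ as $t\to0$, which is integrable for $0\le\theta<2\gamma-\sigma$. With $\theta=0$, this makes Duhamel's formula a contraction for a time depending only on the norm of the data. Repeated use of a fixed $\theta>0$ gives smoothness.

By \eqref{e:product} with $s_1=s_2=s-1$ and $r=s-3$, the statement applies to \eqref{e:KS} with $(\gamma,s_0,\sigma)=(2,1,3)$. Let $\phi\in C([0,T_*);H^1)$ be the maximal solution, and put $f=\phi_{\neq}$ and $\psi=\pa_y\av\phi$. Primes will denote derivatives in $y$. Since $|\nabla\phi|^2=|\nabla f|^2+2\psi\,\pa_yf+\psi^2$, we have
\begin{align}
\pa_tf+Av\cdot\nabla f&=-\Delta^2f-\Delta f-\tfrac12(|\nabla f|^2)_{\neq}-\psi\,\pa_yf,\label{e:f}\\
\pa_t\psi&=-\psi''''-\psi''-\psi\psi'-\tfrac12\av{|\nabla f|^2}'.\label{e:psi}
\end{align}

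\begin{lemma}\label{l:small}
Let $L_3<2\pi$. Then $w=f+\psi$ satisfies the hypotheses on $w$ in Corollary~\ref{c:bound}, with $T=T_*$ and with $K$ depending only on the periods and $\norm{\phi_0}_{H^1}$.
\end{lemma}

\begin{proof}
We have $w\in C([0,T_*);L^2)$, $w_{\neq}=f$, $\bar w=0$ and $\norm{w(0)}\le\norm{\phi_0}_{H^1}$. On the right of \eqref{e:f}, the linear terms are bounded in $H^{-3}$ by $C\norm w_{H^1}$, and the quadratic terms are bounded in $L^1$ by $C\norm w_{H^1}^2$. This proves \eqref{e:H2}.

Test \eqref{e:f} with $f$ and \eqref{e:psi} with $\psi$, and add. This gives
\begin{equation}\label{e:energy}
\frac12\ddt\norm w^2+\norm{\Delta w}^2=\norm{\psi'}^2+J(w),
\end{equation}
where
\[
J(w)=\norm{\nabla f}^2-\frac12\int f|\nabla f|^2+\frac12\int\av w'\,(f^2+|\nabla f|^2).
\]
By \eqref{e:agmon} and the one dimensional inequality $\norm{\av w'}_{L^\infty}^2\le C\norm{\av w'}\norm{\av w''}$,
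\[
\norm f_{L^\infty}+\norm{\av w'}_{L^\infty}\le C\norm{\nabla w}^{1/2}\norm{\Delta w}^{1/2}\le C\norm w^{1/4}\norm{\Delta w}^{3/4}.
\]
Also $\norm f^2+\norm{\nabla f}^2\le C\norm f\norm{\Delta w}$. Young's inequality and $\norm f\le\norm w$ now show that, for every $\kappa>0$,
\begin{equation}\label{e:J}
J(w)\le C\norm f\norm{\Delta w}+C\norm f\norm w^{1/4}\norm{\Delta w}^{7/4}\le\kappa\norm{\Delta w}^2+C_\kappa(1+\norm w^8)\norm f^2 .
\end{equation}
Poincar\'e's inequality gives $\norm{\psi'}\le\frac{L_3}{2\pi}\norm{\Delta w}$ and $\norm w_{H^1}\le C\norm{\Delta w}$. So \eqref{e:H1} follows from \eqref{e:energy} and \eqref{e:J} with $2\kappa=1-(L_3/2\pi)^2$.
\end{proof}

For $L_3\ge2\pi$, Lemma~\ref{l:large} below gives the same conclusion after a translate of a fixed function is subtracted from $w$. We finish the proof of the theorem before turning to that lemma.

\begin{proof}[Proof of Theorem~\ref{t:KS}]
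Take $K$ from Lemma~\ref{l:small} if $L_3<2\pi$, and from Lemma~\ref{l:large} otherwise. Let $A\ge A_0$, with $A_0$ as in Corollary~\ref{c:bound}. Then $\norm f$ and $\norm\psi$ are bounded on $[0,T_*)$, and hence so is $\norm{\phi-\bar\phi}$. In the rest of this proof $C$ may depend on this bound and on $A$.

Put $D=\norm{\nabla\Delta\phi}$. Interpolation gives $\norm{\nabla\phi}\le CD^{1/3}$ and $\norm{\Delta\phi}\le CD^{2/3}$, and then \eqref{e:agmon} gives $\norm{\nabla\phi}_{L^\infty}\le CD^{5/6}$. Testing \eqref{e:KS} with $-\Delta\phi$, we obtain
\[
\frac12\ddt\norm{\nabla\phi}^2+D^2=\int\Big(Av\cdot\nabla\phi+\Delta\phi+\frac12|\nabla\phi|^2\Big)\Delta\phi\le C(D+D^{4/3}+D^{11/6})\le\frac12D^2+C.
\]
Thus $\norm{\nabla\phi(t)}^2+\int_0^tD^2\le\norm{\nabla\phi_0}^2+Ct$. Since $\ddt\int\phi=-\frac12\norm{\nabla\phi}^2$, the mean of $\phi$ is also bounded on bounded time intervals. Therefore $T_*=\infty$ and $\phi\in L^2_{\rm loc}([0,\infty);H^3)$.
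\end{proof}

It remains to treat large $L_3$, for which the term $\norm{\psi'}^2$ in \eqref{e:energy} cannot be absorbed. We use the background profile of Nicolaenko, Scheurer and Temam \cite{NST}, with the moving translation of \cite{CEES,Goodman}.

\begin{lemma}\label{l:large}
For every $L_3>0$ there is a smooth periodic function $\Phi_0(y)$, depending only on $L_3$, such that the conclusion of Lemma~\ref{l:small} holds for $w=f+\psi-\Phi_0(y+a(t))$ with a suitable shift $a(t)$.
\end{lemma}

\begin{proof}
On $\R/L_3\Z$ choose a smooth $\eta_0\ge0$ with average $1$, supported in an arc of length $\ell\le1/(2L_3)$. Let $\Phi_0$ be the primitive of $4(1-\eta_0)$ with mean zero. Set
\[
\eta=\eta_0(y+a),\qquad\Phi=\Phi_0(y+a),\qquad h=\psi-\Phi,\qquad\mu=\overline{\eta h},
\]
and let $a$ solve $\dot a=-\mu/2$ with $a(0)=0$. As a function of $(t,a)$, the quantity $\mu$ is periodic in $a$, and both $\mu$ and $\pa_a\mu$ are continuous. So $a$ exists on $[0,T_*)$, and it is smooth for $t>0$ because $\psi$ is.

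For $w=f+h$ we have $\bar w=0$ and $\norm{w(0)}\le\norm{\phi_0}_{H^1}+C$. Since $\norm\psi\le\norm w+C$, inequality \eqref{e:H2} follows as before. Substitute $\psi=h+\Phi$ in \eqref{e:f} and \eqref{e:psi}, and test with $f$ and $h$. In place of \eqref{e:energy} we get
\begin{equation}\label{e:energy2}
\frac12\ddt\norm w^2+\norm{\Delta w}^2=I+J(w)+\frac12\int\Phi'f^2-(\Phi''''+\Phi''+\Phi\Phi',h),
\end{equation}
where, by $\bar h=0$ and the choices of $\Phi$ and $a$,
\[
I:=\norm{h'}^2-\frac12\int\Phi'h^2-\dot a\int\Phi'h=\norm{h'}^2-2\norm h^2+2\int\eta\,(h-\mu)^2 .
\]
The function $h$ takes the value $\mu$ on the arc that supports $\eta$, so $(h-\mu)^2\le\ell\int_0^{L_3}|h'|^2dy$ on that arc. Hence $2\int\eta(h-\mu)^2\le2\ell L_3\norm{h'}^2\le\norm{h'}^2$, and
\[
I\le2\norm h\norm{h''}-2\norm h^2\le\tfrac12\norm{h''}^2\le\tfrac12\norm{\Delta w}^2 .
\]
The last two terms of \eqref{e:energy2} add up to at most $2\norm f^2+C\norm h\le2\norm f^2+\frac18\norm{\Delta w}^2+C$. The proof of \eqref{e:J} applies to any smooth $w$ with $w_{\neq}=f$. Using it with $\kappa=\frac18$, we obtain \eqref{e:H1}.
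\end{proof}

\section{Global solutions of the 3D Keller--Segel equation}\label{s:PKS}

By \eqref{e:product} with $s_1=s$, $s_2=s+1$ and $r=s-\frac34$, the local existence statement applies to \eqref{e:PKS} with $(\gamma,s_0,\sigma)=(1,0,\frac74)$. Let $\rho\in C([0,T_*);L^2)$ be the maximal solution. It satisfies
\begin{equation}\label{e:mass}
\norm{\rho(t)}_{L^1}\le M:=\norm{\rho_0}_{L^1}.
\end{equation}
For nonnegative solutions this is conservation of mass. For data of any sign, let $j(r)=(r^2+\delta^2)^{1/2}$. Then $j''\ge0$ and $r^2j''(r)\le\delta$, so
\[
\ddt\int j(\rho)=\int j''(\rho)\big(\rho\nabla c\cdot\nabla\rho-|\nabla\rho|^2\big)\le\frac\delta4\norm{\nabla c}^2 .
\]
Integrating in time and letting $\delta\to0$ gives \eqref{e:mass}.

\begin{lemma}\label{l:PKS}
The function $w=\rho$ satisfies the hypotheses on $w$ in Corollary~\ref{c:bound}, with $T=T_*$ and with $K$ depending only on the periods and $\norm{\rho_0}$.
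\end{lemma}

\begin{proof}
Put $f=\rho_{\neq}$. Then $\pa_tf+Av\cdot\nabla f=(\Delta\rho-\nabla\cdot(\rho\nabla c))_{\neq}$. Since $\norm{\rho\nabla c}_{L^1}\le C\norm\rho^2$ and $L^1\subset H^{-2}$, we have \eqref{e:H2}.

The function $\av c'$ vanishes somewhere and has derivative $\bar\rho-\av\rho$, so $|\av c'|\le CM$ by \eqref{e:mass}. Moreover $-\Delta c_{\neq}=f$. Applying \eqref{e:agmon} to the components of $\nabla c_{\neq}$, we get
\[
\norm{\nabla c}_{L^\infty}^2\le CM^2+C\norm f\norm{\nabla\rho}.
\]
The Fourier coefficients of $\rho$ are at most $CM$ in modulus. Separating low and high frequencies therefore gives Nash's inequality in the form $\norm\rho^2\le\kappa\norm{\nabla\rho}^2+C_\kappa M^2$, for every $\kappa>0$. Now test \eqref{e:PKS} with $2\rho$:
\[
\ddt\norm\rho^2+2\norm{\nabla\rho}^2=2\int\rho\nabla c\cdot\nabla\rho\le\norm{\nabla\rho}^2+\norm{\nabla c}_{L^\infty}^2\norm\rho^2 .
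\]
The bound on $\nabla c$ and the inequalities of Nash and Young yield
\begin{align*}
\ddt\norm\rho^2+\norm\rho_{H^1}^2&\le(1+CM^2)\norm\rho^2+C\norm\rho^2\norm f\norm{\nabla\rho}\\
&\le\tfrac12\norm{\nabla\rho}^2+C_M+C\norm\rho^4\norm f^2 .
\end{align*}
Since $M\le C\norm{\rho_0}$, this proves \eqref{e:H1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:PKS}]
By Lemma~\ref{l:PKS} and Corollary~\ref{c:bound}, for $A\ge A_0$ we have $\norm\rho<4K$ on $[0,T_*)$. Hence $T_*=\infty$.

For $\rho_0\in H^1\cap L^\infty$, only the behavior near $t=0$ is left to check. Local existence with $s_0=1$ and uniqueness give $\rho\in C([0,\infty);H^1)$. By \eqref{e:product}, the term $Av\cdot\nabla\rho+\nabla\cdot(\rho\nabla c)$ is then bounded in $L^2$ on bounded time intervals. Duhamel's formula bounds $\rho-e^{t\Delta}\rho_0$ in $H^{7/4}\subset L^\infty$ on such intervals, and $\norm{e^{t\Delta}\rho_0}_{L^\infty}\le\norm{\rho_0}_{L^\infty}$.
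\end{proof}

\end{document}
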